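\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\vec{\mathbf 1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}

\title{Matrix Partial Coloring, One Coordinate at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lau, Wang and Zhou gave a deterministic algorithm for the matrix partial coloring theorem of Reis and Rothvoss under linear constraints. We give a short, self-contained proof of their theorem. Our algorithm is a Beck--Fiala walk, in which every step runs to the boundary of the cube and freezes a coordinate. The direction comes from least squares, and it is cheap because the trace of a projection equals its rank. The same step constructs linear-sized spectral sparsifiers in a single pass.
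\end{abstract}

\section{Introduction}

This note gives a simpler proof of the theorem that underlies the discrepancy approach to spectral sparsification. We start with the origin of the theorem and the proofs that are available.

\subsubsection*{Sparsification and Partial Coloring}

Batson, Spielman and Srivastava~\cite{BSS12} showed that a sum of rank-one positive semidefinite $n\times n$ matrices has an $\eps$-spectral approximation using only $O(n/\eps^2)$ reweighted terms. Reis and Rothvoss~\cite{RR20} derived this from a discrepancy statement: if $\sum_{i=1}^m|A_i|\preceq I_n$, then some $x\in[-1,1]^m$ has $\Omega(m)$ coordinates in $\{\pm1\}$ and $\norm{\sum_i x(i)A_i}_\op=O(\sqrt{n/m})$. Their proof goes through Gaussian measure and convex geometry. Jambulapati, Reis and Tian~\cite{JRT24} added linear constraints on $x$, which allow a graph sparsifier to preserve degrees.

\subsubsection*{Earlier Simplifications}

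Lau, Wang and Zhou~\cite{LWZ24} found a deterministic proof, building on the regularization methods of~\cite{AZLO15,PV23}. Their walk takes $O(m^2)$ short steps and measures progress by $\norm{x}_2^2$. The analysis needs a second-order expansion of an $\ell_{1/2}$-regularized potential, two matrix lemmas from~\cite{RR20}, and a low eigenspace of the second-order term, obtained by discarding heavy coordinates and applying Cauchy interlacing.

Two recent papers give other elementary arguments, both stated for positive semidefinite matrices. Vaughn~\cite{Vau26} obtains a fast randomized algorithm, without linear constraints, by descending toward a random sign vector. The work closest to ours is by Friedland~\cite[Section~3]{Fri26}, who allows linear constraints. He minimizes a log-determinant barrier minus a quadratic in a John metric, and then counts singular values using the first- and second-order optimality conditions. This proof is short, but it takes a global minimum of a nonconvex function and, as he points out, does not give an efficient algorithm.

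\subsection{Our Results}

We reprove the main theorem of~\cite{LWZ24} with the same hypotheses and the same discrepancy bound. Their $\Omega(m)$ colored coordinates become $\frac23m$.

\begin{theorem}[{Deterministic Matrix Partial Coloring, \cite[Theorem~1.1]{LWZ24}}]\label{t:main}
Suppose the symmetric matrices $A_1,\dots,A_m\in\R^{n\times n}$ satisfy $\sum_i|A_i|\preceq I_n$, and $\cH\subseteq\R^m$ is a subspace with $\dim\cH\ge\frac45m$. Then one can find, in deterministic polynomial time, a point $x\in[-1,1]^m\cap\cH$ with
\[
\Big\lVert\sum_{i=1}^m x(i)A_i\Big\rVert_\op\le16\sqrt{\frac nm}
\qquad\text{and}\qquad
\big|\{i: x(i)=\pm1\}\big|\ge\frac23m.
\]
\end{theorem}

The proof works just as easily for any subspace and any accuracy.

\begin{theorem}[General Form]\label{t:general}
Let $A_1,\dots,A_m$ be as above, let $\cH\subseteq\R^m$ be any subspace, and let $0<\eps\le1$. A deterministic polynomial time algorithm with at most $m$ iterations finds $x\in[-1,1]^m\cap\cH$ such that $\norm{\sum_ix(i)A_i}_\op\le\eps$ and at least $\dim\cH-34n/\eps^2$ coordinates of $x$ are $\pm1$.
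\end{theorem}

The sparsification theorem~\cite[Theorem~1.2]{LWZ24} also follows from the same step, with no recursion over partial colorings.

\begin{theorem}[Deterministic Matrix Sparsification]\label{t:sparse}
Suppose in addition that every $A_i\succeq0$. A deterministic algorithm using polynomially many arithmetic operations finds $s\in\R^m_{\ge0}$ with $s-\one\in\cH$, $\norm{\sum_i(s(i)-1)A_i}_\op\le\eps$, and $|\supp(s)|\le\codim\cH+130n/\eps^2$.
\end{theorem}

\subsection{Technical Overview}

The main change from~\cite{LWZ24} is to normalize the update direction $y$ in $\ell_\infty$ instead of $\ell_2$. If $\norm y_\infty=1$, then a step of length at most one along $\pm y$ freezes a coordinate. So there is no step size to tune and no need to track $\norm x_2$.

We pay for a step with a log-determinant potential. Once the linear term vanishes, the price is a squared Frobenius norm $\norm{\sum_iy(i)C_i}_F^2$, where the matrices $C_i$ have a bounded value of $\sum_i\norm{C_i}_F$. The key observation is that \emph{every} $k$-dimensional subspace contains a $y$ with $\norm y_\infty=1$ and
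\[
\Big\lVert\sum\nolimits_iy(i)C_i\Big\rVert_F\le\frac1k\sum\nolimits_i\norm{C_i}_F.
\]
Hence a step costs $O(1/k^2)$, in suitable units, when $k$ degrees of freedom remain. The theorem follows by summing $1/k^2$.

Several ingredients are borrowed. Walking to the boundary in a shrinking subspace is due to Beck and Fiala~\cite{BF81}, and controlling the trace of a resolvent is due to~\cite{BSS12}. Our potential is a regularized maximum eigenvalue in the sense of~\cite{AZLO15,PV23,LWZ24}, with $\ln\det$ as the regularizer. The block matrices and the constraint that removes the linear term are as in~\cite{LWZ24}. The log-determinant barrier, the estimate~\eqref{e:budget}, and the use of the dimension of the free subspace to measure progress all appear in~\cite{Fri26}. The displayed inequality is an instance of the classical bound of a trace by a nuclear norm (see~\cite{Pie80}). Our contribution is to use it to take full steps. No result from these works is assumed below.

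\section{Background}

We write $x(i)$ for the entries of a vector, and $A(x):=\sum_ix(i)A_i$ for a family of matrices $A_i$; the same convention gives $B(x)$ and $C(x)$. The Frobenius norm $\norm\cdot_F$ comes from the inner product $\tr(X^\top Y)$. A symmetric matrix splits as $X=X^+-X^-$ with $X^\pm\succeq0$ and $|X|=X^++X^-$.

Besides the AM--GM inequality, we use three elementary facts.
\begin{enumerate}
\item[(F1)] If $Y\succeq0$, then $\norm Y_F\le\tr Y$.
\item[(F2)] If $|z|\le\frac12$, then $-\ln(1-z)\le z+z^2$.
\item[(F3)] If a linear map $P$ sends $\R^m$ into a subspace $V$ and fixes every vector of $V$, then $\tr P=\dim V$.
\end{enumerate}

\section{Deterministic Matrix Partial Coloring}

We give the algorithm in Section~\ref{s:walk} and the potential in Section~\ref{s:potential}. Section~\ref{s:step} bounds the cost of a step and proves Theorems~\ref{t:main} and~\ref{t:general}, assuming a lemma that is proved in Section~\ref{s:trace}.

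\subsection{The Rounding Walk}\label{s:walk}

Given the input of Theorem~\ref{t:general}, set
\[
d:=2n,\qquad \eta:=\frac4\eps,\qquad K:=\eta^2d=\frac{32n}{\eps^2},\qquad
B_i:=\eta\begin{pmatrix}A_i&0\\0&-A_i\end{pmatrix}.
\]
Then $\sum_i|B_i|\preceq\eta I_d$, and every $x\in\R^m$ satisfies
\begin{equation}\label{e:double}
\tr B(x)=0\qquad\text{and}\qquad\lambda_{\max}(B(x))=\eta\norm{A(x)}_\op.
\end{equation}
Call coordinate $i$ \emph{frozen} if $x(i)=\pm1$, and define the free subspace
\[
W(x):=\{y\in\cH: y(i)=0\text{ for all frozen }i\}.
\]

\begin{framed}
\noindent\textbf{Rounding Walk for Matrix Partial Coloring}

\medskip\noindent Start at $x=0$. While $\dim W(x)\ge K+2$, do the following.
\begin{enumerate}
\item Find $u>\lambda_{\max}(B(x))$ such that $R:=(uI-B(x))^{-1}$ has trace $d$.
\item Let $C_i:=R^{1/2}B_iR^{1/2}$ and $V:=\{y\in W(x):\tr C(y)=0\}$. Use Lemma~\ref{l:direction} to find $y\in V$ with $\norm y_\infty=1$ and small $\norm{C(y)}_F$.
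\item Let $t$ be a real number of least absolute value for which $x+ty$ has a new frozen coordinate. Replace $x$ by $x+ty$.
\end{enumerate}
Return $x$.
\end{framed}

The point stays in $\cH$, and it stays in the cube by the minimality of $|t|$. A coordinate with $|y(j)|=1$ is not yet frozen and lies within distance one of $\{\pm1\}$, so $|t|\le1$. After the step, $y$ is no longer in the free subspace. Thus $\dim W(x)$ strictly decreases, and there are at most $m$ iterations.

\subsection{Potential Function}\label{s:potential}

For a symmetric $d\times d$ matrix $X$ and $u>\lambda_{\max}(X)$, let
\[
\phi(X,u):=u-\frac1d\ln\det(uI-X),\qquad\Phi(X):=\min_{u>\lambda_{\max}(X)}\phi(X,u).
\]
As $u$ increases, the derivative $1-\frac1d\tr(uI-X)^{-1}$ increases from $-\infty$ to $1$. So the minimum is attained at the unique $u$ with $\tr(uI-X)^{-1}=d$, which is the value chosen in Step~1. Note that $\Phi(0)=\min_{u>0}(u-\ln u)=1$.

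\begin{lemma}[Eigenvalue Bound]\label{l:eigen}
If $\tr X=0$ and $\Phi(X)\le\frac52$, then $\lambda_{\max}(X)<4$.
\end{lemma}

\begin{proof}
Let $u$ be the minimizer. The eigenvalues of $uI-X$ are positive with mean $u$, so $\det(uI-X)\le u^d$ by AM--GM. Hence $u-\ln u\le\frac52$. For $u\ge4$ we have $u-\ln u\ge4-\ln4>\frac52$. Therefore $\lambda_{\max}(X)<u<4$.
\end{proof}

\subsection{The Cost of One Step}\label{s:step}

The following lemma supplies the direction in Step~2.

\begin{lemma}[Cheap Direction]\label{l:direction}
Let $C_1,\dots,C_m$ be matrices of the same size, and let $V\subseteq\R^m$ be a subspace with $\dim V\ge k\ge1$. One can compute in polynomial time a vector $y\in V$ with
\[
\norm y_\infty=1\qquad\text{and}\qquad\norm{C(y)}_F\le\frac1k\sum_{i=1}^m\norm{C_i}_F.
\]
\end{lemma}

\begin{lemma}[Cost of a Step]\label{l:step}
Let $X,B_1,\dots,B_m$ be symmetric $d\times d$ matrices with $\sum_i|B_i|\preceq\beta I$, where $\beta>0$. Let $W\subseteq\R^m$ be a subspace of dimension $k+1$, where $k\ge2\beta d$. Suppose $u>\lambda_{\max}(X)$ and $R:=(uI-X)^{-1}$ has trace at most $d$. Then Step~2, applied with this $R$ and $W$, finds $y\in W$ with $\norm y_\infty=1$ and
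\[
\Phi(X+tB(y))\le\phi(X,u)+\frac{\beta^2d}{k^2}\qquad\text{for all }|t|\le1.
\]
\end{lemma}

\begin{proof}
Apply (F1) to the two matrices $R^{1/2}B_i^\pm R^{1/2}$, whose difference is $C_i$. This gives
\begin{equation}\label{e:budget}
\sum_i\norm{C_i}_F\le\sum_i\tr(R|B_i|)\le\beta\tr R\le\beta d.
\end{equation}
The subspace $V=\{y\in W:\tr C(y)=0\}$ has dimension at least $k$, so Lemma~\ref{l:direction} yields $y\in V$ with $\norm y_\infty=1$ and $\norm{C(y)}_F\le\beta d/k\le\frac12$. The eigenvalues $z_1,\dots,z_d$ of $tC(y)$ therefore satisfy
\[
|z_j|\le\tfrac12,\qquad\sum\nolimits_jz_j=0,\qquad\sum\nolimits_jz_j^2\le(\beta d/k)^2.
\]
In particular $uI-X-tB(y)=R^{-1/2}\big(I-tC(y)\big)R^{-1/2}$ is positive definite, so the same $u$ is admissible for $X+tB(y)$. Taking determinants and using (F2),
\[
\phi(X+tB(y),u)-\phi(X,u)=-\frac1d\sum_j\ln(1-z_j)\le\frac1d\sum_j(z_j+z_j^2)\le\frac{\beta^2d}{k^2}.\qedhere
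\]
\end{proof}

\subsubsection*{Proof of Theorem~\ref{t:general}}

In each iteration, $k:=\dim W(x)-1$ satisfies $k\ge K+1\ge2\eta d$, and $\phi(B(x),u)=\Phi(B(x))$. By Lemma~\ref{l:step} with $\beta=\eta$, the iteration raises $\Phi(B(x))$ by at most $K/k^2$. No value of $k$ occurs twice, so at all times
\begin{equation}\label{e:sum}
\Phi(B(x))\le1+K\sum_{k\ge K+1}\Big(\frac1{k-1}-\frac1k\Big)\le2.
\end{equation}
Lemma~\ref{l:eigen} and~\eqref{e:double} give $\norm{A(x)}_\op<4/\eta=\eps$.

At termination, $\dim W(x)<K+2\le34n/\eps^2$. The subspace $W(x)$ is cut out of $\cH$ by one equation per frozen coordinate, so at least $\dim\cH-34n/\eps^2$ coordinates are frozen.

Each of the at most $m$ iterations solves one monotone equation in $u$ and does linear algebra. Appendix~\ref{a:bits} checks that bisection for $u$ suffices, and that the running time is polynomial even in the bit model. \qed

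\subsubsection*{Proof of Theorem~\ref{t:main}}

If $m>256n$, apply Theorem~\ref{t:general} with a rational $\eps$ such that $255\frac nm\le\eps^2\le256\frac nm$. The number of frozen coordinates is at least $\frac45m-\frac{34}{255}m=\frac23m$.

If $m\le256n$, every $x$ in the cube has $\norm{A(x)}_\op\le1\le16\sqrt{n/m}$, because $-|A_i|\preceq x(i)A_i\preceq|A_i|$. Repeat Step~3 with any nonzero $y\in W(x)$ until $W(x)=\{0\}$. This freezes at least $\dim\cH$ coordinates. \qed

\subsection{Trace Argument}\label{s:trace}

\begin{proof}[Proof of Lemma~\ref{l:direction}]
If $C(y)=0$ for some nonzero $y\in V$, rescale that vector. Otherwise $y\mapsto C(y)$ is injective on $V$. Let $\Pi$ be the orthogonal projection onto $C(V)$, and define a linear map $P:\R^m\to V$ by $C(Pv)=\Pi\,C(v)$. This map fixes every vector of $V$. Its $i$-th column $y_i\in V$ satisfies $C(y_i)=\Pi\,C_i$. By (F3), and since $\Pi$ does not increase norms,
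\[
\sum_i\norm{y_i}_\infty\ge\sum_iy_i(i)=\tr P\ge k
\qquad\text{and}\qquad
\sum_i\norm{C(y_i)}_F\le\sum_i\norm{C_i}_F.
\]
So some nonzero column has $\norm{C(y_i)}_F/\norm{y_i}_\infty\le\frac1k\sum_j\norm{C_j}_F$. Return the nonzero column with the smallest ratio, rescaled.

To compute it, let $N$ be the Gram matrix of the $C_i$, and let the columns of $Q$ be a basis of $V$. The first case occurs exactly when $Q^\top NQ$ is singular. Otherwise $P=Q(Q^\top NQ)^{-1}Q^\top N$, and $\norm{C(y_i)}_F^2=y_i^\top Ny_i$.
\end{proof}

\section{From the Rounding Step to Spectral Sparsification}

Lemma~\ref{l:step} allows both $t=1$ and $t=-1$. If we update weights multiplicatively, one of the two choices deletes a matrix.

\subsubsection*{Proof of Theorem~\ref{t:sparse}}

Keep $d$, $\eta$ and $B_i$ as in Section~\ref{s:walk}, and now let $K:=4\eta^2d=128n/\eps^2$. Start with $s=\one$, and put
\[
W(s):=\{y\in\R^m:\supp(y)\subseteq\supp(s),\ \diag(s)y\in\cH\}.
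\]
Its dimension equals that of $\{h\in\cH:\supp(h)\subseteq\supp(s)\}$. While $\dim W(s)\ge K+2$, apply Lemma~\ref{l:step} to $X=B(s-\one)$ and its minimizer $u$, the matrices $s(i)B_i$, the subspace $W(s)$, and $\beta=2\eta$. Choose the sign of $y$ so that some $y(j)=-1$, and replace $s$ by $s+\diag(s)y$.

This keeps $s\ge0$ and $s-\one\in\cH$. It removes $j$ from the support, and $\dim W(s)$ strictly decreases because $\diag(s)y\in\cH$ was nonzero at $j$.

We check the hypotheses of the lemma by induction. Clearly $k\ge K+1\ge2\beta d$. If they held in all earlier iterations, then each of those cost at most $K/k^2$, and $\Phi(X)\le2$ as in~\eqref{e:sum}. Lemma~\ref{l:eigen} gives $\norm{A(s-\one)}_\op\le\eps\le1$. Thus $A(s)\preceq2I$, and since $A_i\succeq0$ we get $\sum_i|s(i)B_i|\preceq2\eta I$, as required.

The bound $\norm{A(s-\one)}_\op\le\eps$ holds at termination for the same reason, and then
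\[
|\supp(s)|-\codim\cH\le\dim W(s)<K+2\le130n/\eps^2.
\]
If $u$ is found by bisection as in Appendix~\ref{a:bits}, the bound $2$ on the potential becomes $\frac52$, which Lemma~\ref{l:eigen} still allows. \qed

\section*{Concluding Remarks}

The walk can start at any $x_0\in[-1,1]^m$. With the potential $\Phi(B(x-x_0))$, the proof of Theorem~\ref{t:general} gives a point of the cube in $x_0+\cH$ with $\norm{A(x-x_0)}_\op\le\eps$ and the same bound on the number of frozen coordinates. We have not tried to make an iteration fast, and the algorithm does not compete with the randomized running times of~\cite{JRT24,Vau26} on graphs. It would be interesting to know whether one least squares computation can be used to freeze many coordinates at once.

\appendix

\section{Finite Precision}\label{a:bits}

The analysis in~\cite{LWZ24} treats eigenvectors and roots of equations as exactly computable, and under that convention this appendix is not needed. Here we show that for rational $A_i$ and $\eps$, and a rational basis of $\cH$, the walk of Section~\ref{s:walk} takes polynomially many bit operations and returns an exact solution. Let $\delta:=1/(6m)$.

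In each iteration, round the entries of $X=B(x)$ to multiples of $\delta/d$, obtaining a symmetric $\tilde X$ with $\norm{\tilde X-X}_\op\le\delta$. Let $u^*$ be the minimizer for $\tilde X$. It lies within $1$ of $\lambda_{\max}(\tilde X)$, so $|u^*|\le\eta+2$. We have $u\ge u^*$ exactly when $uI-\tilde X\succ0$ and $\tr(uI-\tilde X)^{-1}\le d$, so bisection finds a rational $u\in[u^*,u^*+\delta]$. The derivative of $\phi(\tilde X,\cdot)$ is at most $1$, hence $\phi(\tilde X,u)\le\Phi(\tilde X)+\delta$. Run Step~2 with $R=(uI-\tilde X)^{-1}$, and run Step~3 exactly.

For symmetric $Y$ and $E$ we have $\Phi(Y+E)\le\Phi(Y)+\norm E_\op$, as one sees by raising $u$ by $\norm E_\op$ and using the monotonicity of the determinant. Using this twice, together with Lemma~\ref{l:step},
\[
\Phi(X+tB(y))\le\Phi(\tilde X+tB(y))+\delta\le\phi(\tilde X,u)+\frac K{k^2}+\delta\le\Phi(X)+\frac K{k^2}+3\delta.
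\]
The total extra cost is at most $3m\delta=\frac12$. So $\Phi\le\frac52$ throughout, and Lemma~\ref{l:eigen} applies.

Step~2 uses only the rational numbers $\tr C_i=\tr(RB_i)$ and $N(i,j)=\tr(RB_iRB_j)$, so no square roots are taken. The direction $y$ is determined by $\tilde X$, $u$, the frozen set and the input. Hence it is proportional to an integer vector $z$ whose bit length is bounded by a fixed polynomial, independently of the bit length of $x$. Step~3 replaces $x$ by $x+(\pm1-x(j))\,z/z(j)$ for some $j$, which multiplies a common denominator of $x$ by $|z(j)|$. After at most $m$ iterations the bit length of $x$ is still polynomial. The same reasoning covers the case $m\le256n$ of Theorem~\ref{t:main}, with $y$ found by Gaussian elimination.

\end{document}
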